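\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Ga{\Gamma}
\newcommand\om{\omega}
\newcommand\F{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PGaL{\mathrm{P\Gamma L}}
\newcommand\PSiL{\mathrm{P\Sigma L}}
\newcommand\PSU{\mathrm{PSU}}
\newcommand\PGaU{\mathrm{P\Gamma U}}
\newcommand\AGL{\mathrm{AGL}}
\newcommand\AGaL{\mathrm{A\Gamma L}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Sz{\mathrm{Sz}}
\newcommand\Co{\mathrm{Co}}
\newcommand\M{\mathrm M}
\newcommand\PG{\mathrm{PG}}
\newcommand\AG{\mathrm{AG}}

\begin{document}

\title[Set-homogeneous hypergraphs]{The finite $t$-set-homogeneous hypergraphs}
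\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite $t$-set-homogeneous $k$-uniform hypergraphs are determined for all $t\geqslant k\geqslant3$. Up to complementation, exactly twenty finite uniform hypergraphs with $k\geqslant3$ are set-homogeneous and neither complete nor null. This settles a classification left open by Assari, Hosseinzadeh and Macpherson. The twenty hypergraphs have at most $24$ vertices, and all five Mathieu groups are involved in their automorphism groups. Six of them are homogeneous, which extends a theorem of Lachlan and Tripp from $k=3$ to every $k\geqslant 3$. Moreover, $\max\{k,6\}$-set-homogeneity implies set-homogeneity, and the constant $6$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a complete answer to the following question.

\medskip
\noindent{\bf Problem A.} For $t\geqslant k\geqslant3$, which finite $k$-uniform hypergraphs have an automorphism group that is transitive on each isomorphism class of induced subhypergraphs with at most $t$ vertices?
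\medskip

We begin with the terminology and the history of the question. A \emph{$k$-graph} is a pair $\Ga=(V,E)$, where $E$ is a set of $k$-subsets of $V$, called \emph{edges}. Its \emph{complement} has the remaining $k$-subsets as edges. It is \emph{null} if $E$ is empty, \emph{complete} if its complement is null, and \emph{non-trivial} otherwise. A subset of $V$ is always regarded as a $k$-graph with the induced edges.

\begin{definition}
Let $\Ga=(V,E)$ be a $k$-graph and $t$ a positive integer.
\begin{itemize}
\item[(1)] $\Ga$ is \emph{$t$-set-homogeneous} if isomorphic subsets of $V$ of size at most $t$ always lie in the same orbit of $\Aut(\Ga)$.
\item[(2)] $\Ga$ is \emph{$t$-homogeneous} if every isomorphism between such subsets is induced by an automorphism.
\item[(3)] $\Ga$ is \emph{set-homogeneous}, or \emph{homogeneous}, if the corresponding condition holds for all $t$. Otherwise, if (1) fails for some $t$, the largest $t$ for which it holds is the \emph{level} of $\Ga$.
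\end{itemize}
\end{definition}

These properties are shared by $\Ga$ and its complement. For $t<k$, the edges play no part in the hypothesis of (1), which explains the range of $t$ in Problem~A.

For finite graphs the picture is complete. Gardiner~\cite{Gardiner} classified the homogeneous ones, and Ronse~\cite{Ronse} and Enomoto~\cite{Enomoto} showed that set-homogeneity gives nothing more. Recently Li, Yin and Zhou~\cite{LYZ} proved that $t$-set-homogeneity and $t$-homogeneity coincide for each $t$. Finite set-homogeneous digraphs were classified in~\cite{GMPR}.

Less is known when $k\geqslant3$. Lachlan and Tripp~\cite{LT} found the finite homogeneous $3$-graphs. Devillers and Doyen~\cite{DD} and Devillers~\cite{Dev1,Dev2} treated, under different names, the special case of linear spaces and Steiner systems. Assari, Hosseinzadeh and Macpherson~\cite{AHM} proved that a finite set-homogeneous $k$-graph has a $2$-transitive automorphism group, and gave a set-homogeneous $3$-graph on seven vertices that is not homogeneous. They remarked that a classification looks feasible, and left it open.

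\medskip
\noindent{\bf Problem B.} Determine the finite set-homogeneous $k$-graphs for $k\geqslant3$.
\medskip

The answers involve the following hypergraphs.

\begin{definition}
\begin{itemize}
\item[(1)] A Steiner system $S(s,m,n)$ is identified with the $(s+1)$-graph formed by the $(s+1)$-subsets of its blocks. Thus $\PG(d,q)$, and $\AG(d,q)$ for $q\geqslant3$, are $3$-graphs of collinear triples, while $\AG(d,2)$ is the $4$-graph of affine planes. We also use the inversive planes $S(3,4,10)$ and $S(3,5,17)$, the five Witt systems, and the Hermitian unital $\mathcal U_{65}$, which is an $S(2,5,65)$.

\item[(2)] The edges of $\mathcal B_{11}$ are the $3$-subsets of the translates of $\{1,3,4,5,9\}$ in $\ZZ_{11}$. The edges of $\mathcal D_{12}$ are the $4$-subsets of the blocks of the $3$-$(12,6,2)$ design that admits $\M_{11}$. Two distinct blocks of this design meet in $0$ or $3$ points.

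\item[(3)] For $p\in\{7,11\}$, the edges of $\mathcal A(p)$ are the three-term arithmetic progressions in $\F_p$, and those of $\mathcal H(p)$ are the harmonic quadruples in $\F_p\cup\{\infty\}$.

\item[(4)] A \emph{two-graph} is a $3$-graph with an even number of edges in every $4$-set. For $q\equiv1\pmod4$, the Paley two-graph $\mathcal P(q)$ on $\F_q\cup\{\infty\}$ has as edges the triples for which $(x-y)(y-z)(z-x)$ is a square, factors involving $\infty$ being omitted. Given a symplectic form $\beta$ on $\F_2^{2d}$, the two-graph $\mathcal T(d)$ has as edges the triples with $\beta(x,y)+\beta(y,z)+\beta(z,x)=1$. Its restriction to the zeros of a quadratic form of type $\epsilon$ with polar form $\beta$ is $\mathcal T^\epsilon(d)$. The two-graph of $\Co_3$ is $\mathcal T_{276}$.

\item[(5)] The edges of $\mathcal Z(q)$ are the triples of points of the Suzuki ovoid that are stabilised by an involution of $\Sz(q)$.
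\end{itemize}
\end{definition}

\begin{theorem}\label{main}
For $k\geqslant3$, a finite non-trivial $k$-graph is set-homogeneous if and only if it or its complement is one of the twenty hypergraphs in Table~$\ref{t1}$. Exactly six of these are homogeneous, namely
\[
\mathcal P(5),\quad \mathcal P(9),\quad \PG(2,2),\quad \PG(2,3),\quad \AG(3,2),\quad \AG(4,2).
\]
\end{theorem}

\begin{table}[htbp]
\caption{The set-homogeneous $k$-graphs, with $n$ vertices.}\label{t1}
\[
\begin{array}{ccll|ccll}
\hline
k&n&\Ga&\Aut(\Ga)&k&n&\Ga&\Aut(\Ga)\\ \hline
3&6&\mathcal P(5)&\PSL_2(5)&4&10&S(3,4,10)&\PGaL_2(9)\\
3&7&\PG(2,2)&\PSL_3(2)&4&12&\mathcal H(11)&\PGL_2(11)\\
3&7&\mathcal A(7)&\AGL_1(7)&4&12&\mathcal D_{12}&\M_{11}\\
3&9&\AG(2,3)&\AGL_2(3)&4&16&\AG(4,2)&\AGL_4(2)\\
3&10&\mathcal P(9)&\PSiL_2(9)&4&17&S(3,5,17)&\PGaL_2(16)\\
3&11&\mathcal B_{11}&\PSL_2(11)&4&22&S(3,6,22)&\M_{22}.2\\
3&13&\PG(2,3)&\PSL_3(3)&5&11&S(4,5,11)&\M_{11}\\
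3&21&\PG(2,4)&\PGaL_3(4)&5&23&S(4,7,23)&\M_{23}\\
4&8&\AG(3,2)&\AGL_3(2)&6&12&S(5,6,12)&\M_{12}\\
4&8&\mathcal H(7)&\PGL_2(7)&6&24&S(5,8,24)&\M_{24}\\ \hline
\end{array}
\]
\end{table}

\noindent{\bf Remark on Theorem~\ref{main}.} The four homogeneous $3$-graphs are those of~\cite{LT}, and the example of~\cite{AHM} is $\mathcal A(7)$ up to complement. The entries of our tables that come from Steiner systems lie within the scope of~\cite{DD,Dev1,Dev2}. No novelty is claimed for them as examples, although we verify them independently. We have not seen $\mathcal B_{11}$, $\mathcal H(7)$, $\mathcal H(11)$ or $\mathcal D_{12}$ in this connection before. The classification of the infinite set-homogeneous hypergraphs, also raised in~\cite{AHM}, is not addressed here.
\medskip

Theorem~\ref{main} solves Problem~B, and the next theorem solves Problem~A.

\begin{theorem}\label{levels}
Let $t\geqslant k\geqslant3$. A finite non-trivial $k$-graph is $t$-set-homogeneous if and only if it or its complement appears in Table~$\ref{t1}$, or appears in Table~$\ref{t2}$ with level at least $t$.

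In particular, every finite $\max\{k,6\}$-set-homogeneous $k$-graph is set-homogeneous, and $6$ cannot be replaced by $5$.
\end{theorem}

\begin{table}[htbp]
\caption{The remaining $k$-set-homogeneous $k$-graphs.}\label{t2}
\[
\begin{array}{clllc}
\hline
k&\Ga&\text{conditions}&\Aut(\Ga)&\text{level}\\ \hline
3&\PG(d,q)&d\geqslant3&\PGaL_{d+1}(q)&3\\
3&\PG(2,q)&q\geqslant7,\ q\neq8,32&\PGaL_3(q)&3\\
3&\PG(2,32)&&\PGaL_3(32)&4\\
3&\PG(2,q)&q=5,8&\PGaL_3(q)&5\\
3&\AG(d,q)&d\geqslant2,\ q=3,4,5,8,32,\ q^d\neq9&\AGaL_d(q)&3\\
3&\mathcal A(11)&&\AGL_1(11)&3\\
3&\mathcal P(q)&q\geqslant13&\PSiL_2(q)&3\\
3&\mathcal T(d)&d\geqslant2&2^{2d}{:}\Sp_{2d}(2)&3\\
3&\mathcal T^\epsilon(d)&d\geqslant3,\ (d,\epsilon)\neq(3,-)&\Sp_{2d}(2)&3\\
3&\mathcal T^-(3)&&\Sp_6(2)&5\\
3&\mathcal T_{276}&&\Co_3&4\\
3&\mathcal U_{65}&&\PGaU_3(4)&3\\
3&\mathcal Z(q)&q=8,32&\Aut(\Sz(q))&3\\
4&\AG(d,2)&d\geqslant5&\AGL_d(2)&5\\ \hline
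\end{array}
\]
\end{table}

Our strategy is the one devised for graphs by Li, Yin and Zhou~\cite{LYZ}. They turn set-homogeneity into a bound on the number of orbits on pairs, so that the classification of groups of small rank applies. They then discard candidates by finding isomorphic subsets whose spans have different dimensions, or by comparing the number of subsets of one type with the order of the group. We do the same with orbits on $k$-sets and multiply transitive groups, and so we rely on the classification of finite simple groups. A new difficulty is that many candidates survive without being homogeneous, and their set-homogeneity has to be proved directly. No computer calculation is used.

Section~\ref{s2} contains the reduction. Sections~\ref{s3} and~\ref{s4} show that the tables are exhaustive. Section~\ref{s5} finds the levels in Table~\ref{t2}, and Section~\ref{s6} verifies Table~\ref{t1}. The two theorems are deduced in Section~\ref{s7}.

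\section{A reduction}\label{s2}

All hypergraphs are finite from now on, $n=|V|$, and $q=p^f$ with $p$ prime. A permutation group is \emph{$s$-set-transitive} if it is transitive on $s$-subsets. Two subsets are \emph{equivalent} if they lie in one orbit of $\Aut(\Ga)$. For standard facts on the groups and geometries that occur, we refer to \cite{BVM,Cameron,Atlas,CS}.

\begin{lemma}\label{red}
Let $\Ga$ be a non-trivial $k$-set-homogeneous $k$-graph, and let $G=\Aut(\Ga)$.
\begin{itemize}
\item[\rm(1)] $G$ is $s$-set-transitive for all $s<k$, and has exactly two orbits on $k$-sets.
\item[\rm(2)] $n\geqslant2k$.
\item[\rm(3)] Every non-trivial $G$-invariant $k$-graph on $V$ is $\Ga$ or its complement.
\item[\rm(4)] If $\Ga$ is $(k+1)$-set-homogeneous, then $(k+1)$-sets with equally many edges are equivalent. In particular, $\binom n{k+1}\leqslant(k+2)|G|$.
\end{itemize}
\end{lemma}

\begin{proof}
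Sets of size less than $k$ contain no edge, and there are two isomorphism types of $k$-sets. This gives (1) and (3). If $n<2k$, then $G$ is $(n-k)$-set-transitive, and hence $k$-set-transitive, contrary to (1). A $k$-graph on $k+1$ vertices is determined up to isomorphism by its number of edges, which gives (4).
\end{proof}

We use the following form of the classification of multiply set-transitive groups. See \cite{Kantor,LW}, \cite[Tables 7.3 and 7.4]{Cameron} and \cite[Appendix 1]{Liebeck}.

\begin{theorem}\label{groups}
Let $G$ be a $2$-set-transitive group of degree $n\geqslant6$ that does not contain $\mathrm A_n$. Then one of the following holds.
\begin{itemize}
\item[\rm(1)] $G$ is a primitive affine subgroup of $\AGL_d(p)$, with $n=p^d$. If $p=2$, then $G$ is $2$-transitive, and moreover $G$ is $3$-transitive, or $G\leqslant\AGaL_e(q)$ with $q^e=n$ and $q\geqslant4$, or $d$ is even and $G\leqslant2^d{:}\Sp_d(2)$.
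\item[\rm(2)] $G$ is almost simple and $2$-transitive. Its socle is $\PSL_{d+1}(q)$ on the points of $\PG(d,q)$; $\mathrm A_7$ on the points of $\PG(3,2)$; $\Sp_{2d}(2)$ on the vertices of $\mathcal T^\epsilon(d)$ with $d\geqslant3$; $\PSU_3(q)$ or ${}^2G_2(q)'$ on $q^3+1$ points; $\Sz(q)$ on $q^2+1$ points; $\PSL_2(11)$, $\mathrm{HS}$ or $\Co_3$ on $11$, $176$ or $276$ points respectively; or a Mathieu group in a $3$-transitive action.
\end{itemize}
If $G$ is $3$-set-transitive and $n\geqslant8$, then $G\leqslant\AGL_d(2)$, or its socle is $\PSL_2(q)$ on $q+1$ points or a Mathieu group. If $G$ is $4$-set-transitive and $n\geqslant10$, then $G$ is $\PGaL_2(32)$, $\M_{11}$, $\M_{12}$, $\M_{23}$ or $\M_{24}$ in its natural action. Of these five groups, only $\M_{12}$ and $\M_{24}$ are $5$-set-transitive, and none is $6$-set-transitive.
\end{theorem}

\begin{lemma}\label{aut}
The groups displayed in Tables~$\ref{t1}$ and~$\ref{t2}$ are the full automorphism groups.
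\end{lemma}

\begin{proof}
The blocks of a Steiner system $S(s,m,n)$ are the maximal complete subsets with more than $s$ vertices in its hypergraph, so the system and the hypergraph have the same automorphisms. The groups of the systems that occur are classical; see~\cite{ONan} for the unital. For the two-graphs, see~\cite{Taylor}. In each remaining case the displayed group is a $2$-transitive group of automorphisms, and Theorem~\ref{groups} shows that all its proper overgroups in $\mathrm{Sym}(V)$ are $k$-set-transitive.
\end{proof}

For $q\geqslant3$, the maps $x\mapsto1-x$ and $x\mapsto1/x$ generate an action of $\mathrm S_3$ on $\F_q\setminus\{0,1\}$. Let $\nu(q)$ be the number of orbits of $\mathrm S_3\times\Aut(\F_q)$ on this set. Taking ratios and cross-ratios shows that $\nu(q)$ counts both the orbits of $\AGaL_1(q)$ on $3$-sets and the orbits of $\PGaL_2(q)$ on $4$-sets.

\begin{lemma}\label{nu}
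\begin{itemize}
\item[\rm(1)] $\nu(q)=1$ exactly when $q\in\{3,4,5,8,32\}$, and $\nu(q)=2$ exactly when $q\in\{7,9,11,16\}$.
\item[\rm(2)] Let $q\in\{8,32\}$. A group between $\AGL_1(q)$ and $\AGaL_1(q)$ has one or five orbits on $3$-sets. A group between $\PSL_2(q)$ and $\PGaL_2(q)$ has one or five orbits on $4$-sets.
\end{itemize}
\end{lemma}

\begin{proof}
All $\mathrm S_3$-orbits have length $6$, except for $\{-1,2,1/2\}$ when $q$ is odd, and the set of roots of $x^2-x+1$. This settles $q\leqslant13$.

If $q$ is even and squaring stabilises the $\mathrm S_3$-orbit of $\lambda$, then $\lambda^{64}=\lambda$. For $q=16$ or $32$ this forces $\lambda\in\F_4$. Hence the two orbits of length $6$ in $\F_{16}$ are fused, and so are the five in $\F_{32}$.

If $\nu(q)\leqslant2$, then $q-2\leqslant12f$, so only $q=25,27,64$ remain. In $\F_{25}$ the prime field and the roots of $x^2-x+1$ give two orbits, and in $\F_{64}$ the subfields $\F_4$ and $\F_8$ do so. In both cases further elements are left over. In $\F_{27}$ the element $-1$ is fixed, and the other $24$ elements are too many for one orbit. This proves (1).

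In (2), the smaller group has $(q-2)/6$ orbits and has prime index in the larger one.
\end{proof}

\section{Hypergraphs of uniformity three}\label{s3}

In this section $\Ga$ is a non-trivial $3$-set-homogeneous $3$-graph and $G=\Aut(\Ga)$. Hypergraphs are identified up to complement by Lemma~\ref{red}(3), which we use without further comment.

\begin{theorem}\label{three}
$\Ga$ or its complement appears in Table~$\ref{t1}$ or Table~$\ref{t2}$.
\end{theorem}

By Lemma~\ref{red}, the group $G$ is one of those in Theorem~\ref{groups}, and it is not $3$-set-transitive.

\subsection{$G$ is affine}

\begin{lemma}\label{aff}
Theorem~$\ref{three}$ holds if $G$ is affine.
\end{lemma}

\begin{proof}
Suppose first that $G\leqslant\AGaL_e(q)$ with $e\geqslant2$ and $q\geqslant3$. Then $\Ga=\AG(e,q)$. Transitivity on collinear triples gives $\nu(q)=1$, so $q\in\{3,4,5,8,32\}$.

Next suppose that $G\leqslant\AGaL_1(q)$, where $n=q$ is a prime or a power of $2$. Then $\nu(q)\leqslant2$ and $q\geqslant6$. If $q=7$ or $11$, then $\Ga=\mathcal A(q)$. If $q=16$, then $G\leqslant\AGaL_2(4)$, a case already treated. If $q=8$ or $32$, then $|G|$ is divisible by the prime $q-1$, so $G$ contains $\AGL_1(q)$. This contradicts Lemma~\ref{nu}(2).

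By Theorem~\ref{groups}(1), the only other possibility is $G\leqslant2^{2d}{:}\Sp_{2d}(2)$ with $d\geqslant2$. Then $\Ga=\mathcal T(d)$.
\end{proof}

\subsection{$G$ is almost simple}

Two families need some preparation.

\begin{lemma}\label{unitary}
For $q\geqslant3$, the group $\PGaU_3(q)$ is transitive on collinear triples of isotropic points. It is transitive on non-collinear triples if and only if $q=4$.
\end{lemma}

\begin{proof}
Let $h(x,y)=x_1\bar y_3+x_2\bar y_2+x_3\bar y_1$, where $\bar a=a^q$. To an ordered triple of distinct isotropic points assign the coset $c$ of $h(x,y)h(y,z)h(z,x)$ in the cyclic group $C=\F_{q^2}^*/\F_q^*$ of order $q+1$. This is well defined and invariant under $\mathrm{PGU}_3(q)$.

By $2$-transitivity, take $x=(1,0,0)$, $y=(0,0,1)$ and $z=(b,a,1)$, where $b\neq0$ and $b+\bar b+a\bar a=0$. Then $c=\bar b\F_q^*$, so every coset occurs. The triple is collinear exactly when $b+\bar b=0$, which defines a single coset $c_0$. The diagonal unitary maps act by $(b,a)\mapsto(\lambda\bar\lambda b,\lambda a)$, and are transitive on the points $z$ with given $c$. Thus $c$ is a complete invariant of ordered triples under $\mathrm{PGU}_3(q)$.

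Reordering a triple replaces $c$ by $c$ or $c^q$. So the orbits of $\PGaU_3(q)$ on non-collinear triples correspond to the orbits of $\Aut(\F_{q^2})$ on $C\setminus\{c_0\}$. A single orbit requires $q\leqslant2f$, whence $q=4$. Conversely, squaring is transitive on the non-identity elements of a group of order $5$.
\end{proof}

\begin{lemma}\label{suzuki}
For $q\in\{8,32\}$, the group $\Aut(\Sz(q))$ has exactly two orbits on triples of points of the ovoid, one of which is the edge set of $\mathcal Z(q)$.
\end{lemma}

\begin{proof}
Let $S=\Sz(q)$, of order $q^2(q^2+1)(q-1)$; see~\cite{Suzuki}. This order is prime to $3$, and only the identity fixes three points. Hence the stabiliser of a triple has order at most $2$. There are $(q^2+1)(q-1)$ involutions, each fixing one point and therefore $q^2/2$ triples. So $\mathcal Z(q)$ has $|S|/2$ edges, and they form one orbit. The other triples form $(q-2)/6$ regular orbits, which settles $q=8$.

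Let $q=32$, and suppose that a field automorphism $\phi$ of order $5$ stabilises one of the five regular orbits. Then a triple in that orbit is fixed pointwise by a subgroup of $\Aut(S)$ of order $5$. A two-point stabiliser in $\Aut(S)$ has order $31\cdot5$, so this subgroup is conjugate to $\langle\phi\rangle$. However, $\phi$ fixes just five points, on which $\Sz(2)$ acts as $\AGL_1(5)$, and every triple of these points is stabilised by an involution. This contradiction shows that $\phi$ permutes the five orbits transitively.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{three}$]
By Lemma~\ref{aff}, we may assume that $G$ is almost simple. Let $S$ be its socle. The Mathieu groups in Theorem~\ref{groups} are $3$-transitive, so they do not occur.

If $S=\PSL_{d+1}(q)$ with $d\geqslant2$, or $S=\mathrm A_7$, then $\Ga$ is a projective space. The group $\PSL_2(q)$ is $3$-set-transitive on $q+1$ points unless $q\equiv1\pmod4$. In that case it has two orbits on triples, and $\Ga=\mathcal P(q)$. The groups $\Sp_{2d}(2)$, $\PSL_2(11)$ of degree $11$, and $\Co_3$ give $\mathcal T^\epsilon(d)$, $\mathcal B_{11}$ and $\mathcal T_{276}$, respectively.

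If $S=\PSU_3(q)$, then $G$ is transitive on non-collinear triples. Hence $\Ga=\mathcal U_{65}$ by Lemma~\ref{unitary}.

For the Suzuki and Ree groups we use $\binom n3\leqslant2|G|$ and $|G|\leqslant fn(n-1)(q-1)$. For $\Sz(q)$ these give $q+1\leqslant12f$, so $q\in\{8,32\}$ and $\Ga=\mathcal Z(q)$. For ${}^2G_2(q)'$ they give $q^2+q+1\leqslant12f$, which is false for every $q=3^f$.

Finally, a two-point stabiliser in $\mathrm{HS}$ has orbits of lengths $12$, $72$ and $90$ on the other points. So there are orbits of three different lengths on ordered triples. Reordering a triple does not change the length of its orbit, so $\mathrm{HS}$ has three orbits on $3$-sets and does not occur.
\end{proof}

\section{Hypergraphs of larger uniformity}\label{s4}

\begin{theorem}\label{four}
Let $\Ga$ be a non-trivial $k$-set-homogeneous $k$-graph with $k\geqslant4$. Then $\Ga$ or its complement appears in Table~$\ref{t1}$, or is $\AG(d,2)$ with $d\geqslant5$.
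\end{theorem}

\begin{proof}
Let $G=\Aut(\Ga)$. By Lemma~\ref{red} and Theorem~\ref{groups}, we have $k\leqslant6$. As before, we identify $\Ga$ up to complement.

\smallskip
\noindent{\bf Case 1.} $k=4$.

If $G\leqslant\AGL_d(2)$, then $\Ga=\AG(d,2)$ with $d\geqslant3$. If the socle is $\PSL_2(q)$, then $\nu(q)\leqslant2$ and $q\geqslant7$, so $q\in\{7,9,11,16\}$ by Lemma~\ref{nu}. These values give $\mathcal H(7)$, $S(3,4,10)$, $\mathcal H(11)$ and $S(3,5,17)$. The only Mathieu actions that are $3$-transitive but not $4$-transitive are those of $\M_{11}$ on $12$ points and of the groups with socle $\M_{22}$. They give $\mathcal D_{12}$ and $S(3,6,22)$.

\smallskip
\noindent{\bf Case 2.} $k=5$.

Here $G$ is $\M_{11}$, $\M_{23}$ or $\PGaL_2(32)$. The first two give $S(4,5,11)$ and $S(4,7,23)$. The only non-identity elements of $\PSL_2(32)$ that stabilise a $5$-set are its $1023$ involutions, each of which stabilises $\binom{16}2=120$ such sets. Hence $\PSL_2(32)$ has
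\[
\frac{237336+1023\cdot120}{32736}=11
\]
orbits on $5$-sets. It has index $5$ in $\PGaL_2(32)$, so the latter group has at least three orbits and does not occur.

\smallskip
\noindent{\bf Case 3.} $k=6$.

Here $G$ is $\M_{12}$ or $\M_{24}$, and $\Ga$ is $S(5,6,12)$ or $S(5,8,24)$.
\end{proof}

\section{The hypergraphs of finite level}\label{s5}

\begin{theorem}\label{table2}
Each hypergraph in Table~$\ref{t2}$ has the level stated there.
\end{theorem}

This follows from the five lemmas below, in which the automorphism groups are supplied by Lemma~\ref{aut}.

\subsection{Projective and affine spaces}

\begin{lemma}
Theorem~$\ref{table2}$ holds for the projective spaces.
\end{lemma}

\begin{proof}
Every projective space is $3$-set-homogeneous. If $d\geqslant3$, then a planar quadrangle and four independent points are inequivalent null $4$-sets.

Let $d=2$ and $q\geqslant5$. The quadrangles form one orbit, and so do the $4$-sets with exactly one edge. The collinear $4$-sets form $\nu(q)$ orbits. So the plane is $4$-set-homogeneous exactly when $q\in\{5,8,32\}$. For $q=32$, the collinear $5$-sets do not form one orbit, by Theorem~\ref{groups}.

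Let $q\in\{5,8\}$. Then $\PGaL_2(q)$ is transitive on the $4$-sets and on the $5$-sets of the projective line. This deals with five collinear points, and with four collinear points together with one other. It also deals with null $5$-sets, since each lies on a conic. A $5$-set with two edges is a quadrangle with a diagonal point, and these sets form one orbit.

A $5$-set with one edge consists of three points on a line $L$ and two further points, whose join meets $L$ in a fourth point $w$. As $\mathrm S_3$ is transitive on $\F_q\setminus\{0,1\}$, all choices of the edge and of $w$ are equivalent. The perspectivities with axis $L$ are transitive on the pairs of points off $L$ whose join contains $w$. Hence the plane is $5$-set-homogeneous.

For $q=8$, six points of a conic, and five points of a conic with its nucleus, are inequivalent null $6$-sets. For $q=5$, consider the points spanned by
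\[
e_1,\quad e_2,\quad e_3,\quad e_1-e_2,\quad e_2-e_3,\quad e_3-\lambda e_1,
\]
where $\lambda\in\{2,4\}$. Both sets have exactly three edges, lying on the sides of the triangle $e_1e_2e_3$, so they are isomorphic. The three lines joining a vertex to the extra point on the opposite side are concurrent for $\lambda=4$, but not for $\lambda=2$. So the sets are inequivalent.
\end{proof}

\begin{lemma}
Theorem~$\ref{table2}$ holds for the affine spaces and for $\mathcal A(11)$.
\end{lemma}

\begin{proof}
The $3$-graphs in question are $3$-set-homogeneous by Lemma~\ref{nu}. Call a $4$-set a \emph{parallelogram} if it can be labelled so that $x+y=z+w$. Automorphisms preserve this property.

In $\AG(d,q)$ with $q\geqslant3$, let $u,v$ be independent vectors. Then $\{0,u,v,u+v\}$ is a null parallelogram. There is also a null $4$-set that is not a parallelogram. For $d\geqslant3$, take four affinely independent points. For $q\geqslant4$, take $\{0,u,v,a(u+v)\}$ with $a\notin\{0,1\}$ and $2a\neq1$.

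In $\mathcal A(11)$, both $\{0,1,2,3\}$ and $\{0,1,2,4\}$ have two edges, but only the first is a parallelogram.

In $\AG(d,2)$, a set of at most five points is affinely independent, or a plane, or a plane with one further point. So $\AG(d,2)$ is $5$-set-homogeneous. For $d\geqslant5$, the null $6$-sets $\{0,e_1,\dots,e_5\}$ and $\{0,e_1,\dots,e_4,e_1+e_2+e_3+e_4\}$ have affine spans of different dimensions.
\end{proof}

\subsection{Two-graphs}

For a vertex $v$ of a $3$-graph $\Ga$, let $\Ga_v$ be the graph on $V\setminus\{v\}$ in which $x$ and $y$ are adjacent when $\{v,x,y\}$ is an edge. We use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $\Aut(\Ga)$ is transitive, that the stabiliser of $v$ induces all of $\Aut(\Ga_v)$, and that $\Ga_v$ is $s$-homogeneous. Then $\Ga$ is $(s+1)$-homogeneous.
\end{itemize}
Indeed, after composing with automorphisms, we may assume that a given isomorphism between subsets fixes $v$. It then restricts to an isomorphism between induced subgraphs of $\Ga_v$.

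\begin{lemma}
Theorem~$\ref{table2}$ holds for $\mathcal P(q)$, $\mathcal T(d)$ and $\mathcal T^\epsilon(d)$.
\end{lemma}

\begin{proof}
The group $\PSL_2(q)$ is $2$-transitive and has two orbits on triples, so $\mathcal P(q)$ is $3$-set-homogeneous. If it is $4$-set-homogeneous, then the orbits on $4$-sets are determined by the number of edges, which is $0$, $2$ or $4$. An element of $\PGL_2(q)\setminus\PSL_2(q)$ interchanges edges and non-edges, and so fuses the first and last of these classes. Hence $\nu(q)\leqslant2$, and $q\in\{5,9\}$.

The groups of $\mathcal T(d)$ and $\mathcal T^\epsilon(d)$ are $2$-transitive and act by affine maps of $\F_2^{2d}$. The stabiliser of $0$ is the full symplectic or orthogonal group. By Witt's theorem, these two-graphs are $3$-set-homogeneous.

In $\mathcal T(d)$, choose $u,v$ with $\beta(u,v)=1$, and a non-zero $w$ orthogonal to both. Then $\{0,u,v,u+v\}$ and $\{0,u,v,u+v+w\}$ are complete, and only the first is an affine plane. In $\mathcal T^\epsilon(d)$ with $d\geqslant3$ and $(d,\epsilon)\neq(3,-)$, choose a basis $u,v,w$ of a totally singular $3$-space. Then $\{0,u,v,u+v\}$ and $\{0,u,v,w\}$ are null and inequivalent.

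For $\Ga=\mathcal T^-(3)$, the graph $\Ga_0$ is the Schl\"afli graph, which is $4$-homogeneous with group $\mathrm O_6^-(2)$; see~\cite[Theorem 1.2]{LYZ}. So $\Ga$ is $5$-homogeneous by $(*)$. Write the quadratic space as the orthogonal sum of an elliptic $4$-space and a hyperbolic plane. The former has five non-zero singular vectors $u_1,\dots,u_5$, which are pairwise non-orthogonal, and any four of which span it. Let $w$ be a non-zero singular vector of the latter. Then $\{0,u_1,\dots,u_5\}$ and $\{0,u_1,\dots,u_4,u_5+w\}$ are complete, and their affine spans have dimensions $4$ and $5$.
\end{proof}

\begin{lemma}
The level of $\mathcal T_{276}$ is $4$.
\end{lemma}

\begin{proof}
Replacing $\Ga=\mathcal T_{276}$ by its complement if necessary, we may take $\Ga_v$ to be the McLaughlin graph, with group $\mathrm{McL}.2$. This graph is $3$-homogeneous~\cite{CM}, so $\Ga$ is $4$-homogeneous by $(*)$. It has $275$ vertices and clique number $5$, and the non-neighbours of a vertex induce a strongly regular graph with parameters $(162,56,10,24)$; see~\cite{BVM}.

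Since $\Ga$ is a two-graph, a set containing $v$ is null exactly when its other vertices are independent in $\Ga_v$. Hence a null $4$-set $T$ has pointwise stabiliser $H$ of order
\[
|\mathrm{McL}.2|/(275\cdot162\cdot105)=384,
\]
and there are $162-2-2\cdot56+24=72$ vertices $x\notin T$ for which $T\cup\{x\}$ is null.

The subgroup $\M_{23}$ of $\Co_3$ has an orbit of length $23$, on which it is $4$-transitive. This orbit is complete or null, and the clique number shows that it is null. Take $T$ inside it. The stabiliser of four points in $\M_{23}$ has an orbit of length $16$, so $H$ has an orbit of length at least $16$ on the $72$ vertices.

Suppose that the null $5$-sets form one orbit. Then the orbits on ordered null $5$-tuples have equal lengths, and their number $r$ is the index of a subgroup of $\mathrm S_5$. They correspond to the orbits of $H$ on the $72$ vertices. Thus $72/r$ divides $384$ and is at least $16$, which forces $r=3$. But $\mathrm S_5$ has no subgroup of index $3$.
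\end{proof}

\subsection{The unitary and Suzuki examples}

\begin{lemma}
The hypergraphs $\mathcal U_{65}$, $\mathcal Z(8)$ and $\mathcal Z(32)$ have level $3$.
\end{lemma}

\begin{proof}
They are $3$-set-homogeneous by Lemmas~\ref{unitary} and~\ref{suzuki}. The unital has $65\cdot64\cdot60\cdot53/24=551200$ null $4$-sets, while $|\PGaU_3(4)|=249600$. For $\mathcal Z(q)$, Lemma~\ref{red}(4) would give $(q^2-1)(q^2-2)\leqslant120f(q-1)$, which fails for $q=8$ and $q=32$.
\end{proof}

\section{The twenty set-homogeneous hypergraphs}\label{s6}

\begin{theorem}\label{table1}
Every hypergraph in Table~$\ref{t1}$ is set-homogeneous.
\end{theorem}

\subsection{Preliminaries and small cases}

The first lemma is an inclusion--exclusion argument of the kind used by Lov\'asz~\cite{Lovasz} for edge reconstruction.

\begin{lemma}\label{half}
An $\lfloor n/2\rfloor$-set-homogeneous $k$-graph is set-homogeneous.
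\end{lemma}

\begin{proof}
Let $X$ and $Y$ be isomorphic sets of size $n-j$, where $j\leqslant n/2$. Let $\mathcal O$ be the orbit of $V\setminus X$, and let $c(Z)$ be the number of members of $\mathcal O$ that contain $Z$. If $|Z|>j$, then $c(Z)=0$. Otherwise $c(Z)$ depends only on the isomorphism type of $Z$. Hence
\[
\sum_{Z\subseteq X}(-1)^{|Z|}c(Z)=\sum_{Z\subseteq Y}(-1)^{|Z|}c(Z).
\]
The two sides count the members of $\mathcal O$ disjoint from $X$ and from $Y$, respectively. The left side is $1$, so $V\setminus Y\in\mathcal O$.
\end{proof}

\begin{theorem}[\cite{LT}]\label{LT}
Up to complement, the finite non-trivial homogeneous $3$-graphs are $\mathcal P(5)$, $\mathcal P(9)$, $\PG(2,2)$ and $\PG(2,3)$.
\end{theorem}

\begin{lemma}\label{small}
The hypergraphs $\AG(3,2)$ and $\AG(4,2)$ are homogeneous. The hypergraphs $\mathcal A(7)$, $\mathcal H(7)$, $S(4,5,11)$, $S(5,6,12)$ and $\AG(2,3)$ are set-homogeneous.
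\end{lemma}

\begin{proof}
In $\AG(d,2)$ with $d\leqslant4$, any six points are affinely dependent. So the minimal dependent sets are the edges and the null $6$-sets. Every even subset with sum zero is a disjoint union of these. An isomorphism between subsets therefore preserves all affine relations, in both directions, and extends to an element of $\AGL_d(2)$.

The next four hypergraphs have $n\leqslant2k+1$ and $(k-1)$-transitive groups. By Lemma~\ref{half}, it is enough that there be two orbits on $k$-sets. This holds since $\nu(7)=2$, since $\M_{11}$ has orbits of lengths $66$ and $396$ on $5$-sets, and since $\M_{12}$ has orbits of lengths $132$ and $792$ on $6$-sets.

The plane $\AG(2,3)$ is $3$-set-homogeneous. Each of its $4$-sets is a line with a further point, or a parallelogram, and each kind forms one orbit. Lemma~\ref{half} applies again.
\end{proof}

\subsection{Five examples verified by counting}

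If a group of automorphisms has $m$ orbits on $j$-sets, and at least $m$ isomorphism types of $j$-sets occur, then isomorphic $j$-sets are equivalent. Table~\ref{t3} gives the cycle types in five groups, with the number of elements of each type in brackets. The identity is omitted. The last column follows from the orbit-counting lemma, since a permutation with cycle lengths $c_1,c_2,\dots$ stabilises as many $j$-sets as the coefficient of $x^j$ in $\prod_i(1+x^{c_i})$.

\begin{table}[htbp]
\caption{Numbers of orbits on $j$-sets.}\label{t3}
\small
\[
\begin{array}{lclll}
\hline
\text{group}&n&\text{cycle types}&j&\text{orbits}\\ \hline
\PSL_2(11)&11&1^32^4\,[55],\ 1^23^3\,[110],\ 1^15^2\,[264],&3,4,5&2,3,4\\
&&2^13^16^1\,[110],\ 11^1\,[120]&&\\ \hline
\PGL_2(9)&10&1^22^4\,[45],\ 2^5\,[36],\ 1^13^3\,[80],\ 1^24^2\,[90],&4,5&2,2\\
&&1^28^1\,[180],\ 5^2\,[144],\ 10^1\,[144]&&\\ \hline
\PGL_2(11)&12&1^22^5\,[66],\ 2^6\,[55],\ 3^4\,[110],\ 4^3\,[110],\ 6^2\,[110],&4,5,6&2,2,4\\
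&&12^1\,[220],\ 1^25^2\,[264],\ 1^2{10}^1\,[264],\ 1^1{11}^1\,[120]&&\\ \hline
\M_{11}&12&1^42^4\,[165],\ 1^33^3\,[440],\ 2^24^2\,[990],\ 1^25^2\,[1584],&4,5,6&2,2,3\\
&&1^12^13^16^1\,[1320],\ 4^18^1\,[1980],\ 1^1{11}^1\,[1440]&&\\ \hline
\PGaL_2(16)&17&1^12^8\,[255],\ 1^23^5\,[272],\ 1^25^3\,[544],\ 1^2{15}^1\,[1088],&4,\dots,8&2,3,4,5,6\\
&&17^1\,[1920],\ 1^52^6\,[68],\ 1^14^4\,[1020],&&\\
&&1^23^16^2\,[1360],\ 2^15^1{10}^1\,[1632],\ 1^32^14^3\,[1360],&&\\
&&1^18^2\,[4080],\ 2^13^1{12}^1\,[2720]&&\\ \hline
\end{array}
\]
\end{table}

\begin{proposition}\label{count}
The hypergraphs $\mathcal B_{11}$, $S(3,4,10)$, $\mathcal H(11)$, $\mathcal D_{12}$ and $S(3,5,17)$ are set-homogeneous.
\end{proposition}

\begin{proof}
In each case the group in Table~\ref{t3} is $(k-1)$-transitive and has two orbits on $k$-sets. By Lemma~\ref{half}, it remains to exhibit enough isomorphism types of $j$-sets for $k<j\leqslant n/2$.

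\smallskip
\noindent{\bf Case 1.} $\mathcal B_{11}$.

The sets $\{1,3,4,5\}$, $\{0,1,2,3\}$ and $\{0,1,2,4\}$ have $4$, $3$ and $2$ edges. The sets
\[
\{1,3,4,5,9\},\quad\{0,1,2,3,4\},\quad\{0,1,2,3,5\},\quad\{0,2,6,7,8\}
\]
have $10$, $7$, $6$ and $5$ edges.

\smallskip
\noindent{\bf Case 2.} $S(3,4,10)$.

Of the $252$ sets of size $5$, exactly $30\cdot6=180$ contain an edge. So two types occur.

\smallskip
\noindent{\bf Case 3.} $\mathcal H(11)$.

On a $6$-set $X$, form the graph $X^*$ in which $x$ and $y$ are adjacent when $X\setminus\{x,y\}$ is an edge. For the following four sets, the edges of $X^*$ form the cycles shown:
\[
\begin{array}{ll}
\{\infty,0,1,5,6,10\}:&(1,6,5,10),\\
\{\infty,1,3,4,5,9\}:&(1,5,3,4,9),\\
\{\infty,0,1,2,6,10\}:&(\infty,0,1)\text{ and }(2,6,10),\\
\{\infty,0,1,3,5,8\}:&(\infty,5,1,3,0,8).
\end{array}
\]
This gives four types of $6$-sets. The degree of $x$ in $X^*$ is the number of edges in $X\setminus\{x\}$. Degrees $0$ and $2$ both occur, giving two types of $5$-sets.

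\smallskip
\noindent{\bf Case 4.} $\mathcal D_{12}$.

The $132$ sets of size $5$ contained in the $22$ blocks are complete, and some $5$-set is not complete. So there are two types, and every complete $5$-set lies in a block.

Among $6$-sets, a block is complete. Five points of a block together with an outside point form a set that has a complete $5$-subset. This set is not itself complete, since two blocks cannot share four points. Finally, $22+132\cdot6<924$, so some $6$-set has no complete $5$-subset. This gives three types.

\smallskip
\noindent{\bf Case 5.} $S(3,5,17)$.

The translates in $\ZZ_{17}$ of
\[
C=\{0,\pm1,\pm5\},\quad\{0,\pm2,\pm7\},\quad\{0,\pm3,\pm4\},\quad\{0,\pm6,\pm8\}
\]
cover each triple exactly once. Since $S(3,5,17)$ is unique~\cite{Witt}, we may use this model. The edges inside $W=\{0,1,\dots,7\}$ are
\[
0126,\ 0147,\ 0235,\ 0367,\ 0456,\ 1237,\ 1346,\ 1567,\ 2457.
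\]
The following sets have the numbers of edges shown in brackets.
\[
\begin{array}{c|l|l}
j&\text{containing a block}&\text{containing no block}\\ \hline
5&C\ [5]&\{0,1,2,3,4\}\ [0],\quad\{0,1,2,3,5\}\ [1]\\
6&C\cup\{2\}\ [5]&W\setminus\{6,7\}\ [1],\quad W\setminus\{5,7\}\ [2],\quad W\setminus\{2,3\}\ [3]\\
7&C\cup\{2,7\}\ [5],\quad C\cup\{2,3\}\ [7]&W\setminus\{0\}\ [4],\quad W\setminus\{2\}\ [5],\quad W\setminus\{3\}\ [5]\\
8&C\cup\{2,3,7\}\ [10],\quad C\cup\{2,3,4\}\ [11],&\{\pm1,\pm2,\pm4,\pm8\}\ [8],\quad W\ [9],\\
&C\cup\{2,3,11\}\ [13]&\{\pm1,\pm2,\pm5,\pm7\}\ [10]
\end{array}
\]
The blocks are the complete $5$-sets, so containing a block is an isomorphism invariant. The only two sets not yet distinguished are $W\setminus\{2\}$ and $W\setminus\{3\}$. In the first, any two edges share two vertices, while in the second, $0126$ and $2457$ share only one. So we obtain $3$, $4$, $5$ and $6$ types, as required.
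\end{proof}

\subsection{The large Witt systems}

The four remaining hypergraphs are treated together. We recall some facts from \cite[Chapters 10 and 11]{CS}. Let $\Omega$ be the point set of $S(5,8,24)$, whose blocks are called \emph{octads}, and fix a $3$-subset $R$. The octads containing $R$ make $\Omega\setminus R$ into the plane $\PG(2,4)$. The stabiliser of $R$ in $\M_{24}$ is $\PGaL_3(4)$, and it induces $\mathrm{Sym}(R)$ with kernel $\PSL_3(4)$.

For each quadrangle $Q$ of the plane there is a unique $r\in R$ such that $Q\cup(R\setminus\{r\})$ lies in an octad. We call $r$ the \emph{class} of $Q$. As $\PGL_3(4)$ is transitive on quadrangles, the three classes are the orbits of $\PSL_3(4)$.

Write $\F_4^*=\{1,\om,\om^2\}$. Represent the points of $Q$ by vectors, and let $\kappa(Q)\in\F_4^*$ be the product of the four determinants of triples of these vectors. This does not depend on the representatives, and a linear map multiplies it by its determinant. So two quadrangles have the same class exactly when they have the same value of $\kappa$.

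We use Kahn's theorem~\cite{Kahn} that a $3$-connected matroid has at most one representation over $\F_4$, up to semilinear transformations and scaling of vectors.

\begin{lemma}\label{plane}
Let $\varphi\colon Z\to Z'$ be an isomorphism between subsets of $\PG(2,4)$.
\begin{itemize}
\item[\rm(1)] Some $g\in\PGaL_3(4)$ maps $Z$ onto $Z'$.
\item[\rm(2)] Let $r\in R$. Suppose that a quadrangle $Q\subseteq Z$ has class $r$ if and only if $\varphi(Q)$ has class $r$. Then $g$ can be chosen to fix $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that (2) follows from (1) whenever $Z$ is stabilised by an element of $\PGL_3(4)\setminus\PSL_3(4)$, because such an element permutes $R$ cyclically.

\smallskip
\noindent{\bf Step 1.} Proof of (1), and a reduction of (2).

Suppose that $Z$ has no quadrangle. Then $Z\subseteq L\cup\{x\}$ for a line $L$ and a point $x\notin L$, and $Z'$ has the same form, with the same number of points on the line. As $\PGL_2(4)\cong\mathrm A_5$ is transitive on the subsets of $L$ of each size, (1) holds. A non-identity homology with axis $L$ and centre $x$ fixes $Z$ and lies outside $\PSL_3(4)$, so (2) holds.

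Suppose next that $Z$ has a quadrangle and lies in two lines $L_1,L_2$, meeting at $x$. Let $a_i\geqslant2$ be the number of points of $Z$ on $L_i\setminus\{x\}$. Then $Z'$ lies in two lines with the same numbers $a_i$, and contains their intersection exactly when $x\in Z$. In suitable coordinates, the maps
\[
(x_1,x_2,x_3)\mapsto(x_1+bx_2,\,cx_2,\,x_3)\qquad(c\neq0)
\]
fix $L_2$ pointwise and induce $\AGL_1(4)\cong\mathrm A_4$ on $L_1\setminus\{x\}$. The same holds with the lines interchanged, and (1) follows. If $a_1\geqslant3$, then one of these maps with $c\neq1$ stabilises $Z$, so (2) holds; the case $a_2\geqslant3$ is symmetric. If $a_1=a_2=2$, then $Z$ has a unique quadrangle $Q$, and $Q^g=\varphi(Q)$.

Finally, if $Z$ does not lie in two lines, then it is a $3$-connected matroid of rank $3$. By Kahn's theorem, $\varphi$ itself is induced by some $g\in\PGaL_3(4)$.

This proves (1). For (2), we may now assume that $Z$ has a quadrangle, and that $Q^g=\varphi(Q)$ for all quadrangles $Q\subseteq Z$. Let $\mathcal C$ be the set of their classes. If $r\in\mathcal C$, then $r^g=r$. Otherwise neither $r$ nor $r^{g^{-1}}$ lies in $\mathcal C$, so again $r^g=r$ if $|\mathcal C|=2$.

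There remains the case $\mathcal C=\{s\}$ with $s\neq r$. It suffices to find a collineation $h$ that stabilises $Z$ and induces a transposition on $R$. Such an $h$ fixes $s$, and then $g$ or $hg$ fixes $r$.

\smallskip
\noindent{\bf Step 2.} Construction of $h$.

Choose coordinates so that $Z$ contains $e_1,e_2,e_3$ and $u=(1,1,1)$. Then $\kappa=1$ on every quadrangle in $Z$. If $(a,b,c)\in Z$ and $abc\neq0$, then $\kappa(\{e_1,e_2,e_3,(a,b,c)\})=abc$ must be $1$. So this point is $u$, $v=(1,\om,\om^2)$ or $\bar v=(1,\om^2,\om)$.

A point with a zero coordinate that is not defined over $\F_2$ becomes $(0,1,\om)$ after a permutation of coordinates. Since $\kappa(\{e_1,e_2,u,(0,1,\om)\})=\om$, no such point lies in $Z$. Hence, if $Z$ contains both or neither of $v$ and $\bar v$, the Frobenius map serves as $h$.

Otherwise we may assume that $v\in Z$ and $\bar v\notin Z$. The map $\mathrm{diag}(1,\om^2,\om)$ fixes the points $e_i$ and sends $v$ to $u$. It sends $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$ to points not defined over $\F_2$. The previous paragraph, applied to the image of $Z$, shows that these three points are not in $Z$. Thus $Z=\{e_1,e_2,e_3,u,v\}$. Take $h$ to be the Frobenius map followed by the interchange of the last two coordinates.
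\end{proof}

\begin{proposition}\label{witt}
The hypergraphs $\PG(2,4)$, $S(3,6,22)$, $S(4,7,23)$ and $S(5,8,24)$ are set-homogeneous.
\end{proposition}

\begin{proof}
For a subset $P\subseteq R$ of size $3$, $2$, $1$ or $0$ respectively, the hypergraph has vertex set $\Omega\setminus P$. Its edges are the $(6-|P|)$-sets whose union with $P$ lies in an octad. Its group is the setwise stabiliser of $P$ in $\M_{24}$, which is $(5-|P|)$-transitive.

Let $\varphi\colon X\to Y$ be an isomorphism. By transitivity, we may assume that $|X|\geqslant3-|P|$, that $X$ and $Y$ contain $R\setminus P$, and that $\varphi$ fixes $R\setminus P$ pointwise. A triple $T\subseteq\Omega\setminus R$ is collinear exactly when $T\cup(R\setminus P)$ is an edge. So $\varphi$ restricts to an isomorphism between the subsets $X\setminus R$ and $Y\setminus R$ of the plane. If $P$ is empty or equal to $R$, Lemma~\ref{plane}(1) completes the proof.

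If $P=R\setminus\{r\}$, then a quadrangle has class $r$ exactly when it is an edge. If $P=\{r\}$ and $R=\{r,s,s'\}$, then a quadrangle $Q$ has class $r$ exactly when neither $Q\cup\{s\}$ nor $Q\cup\{s'\}$ is an edge. In both cases Lemma~\ref{plane}(2) gives an element of $\M_{24}$ that stabilises $R$, fixes $r$, and maps $X\setminus R$ onto $Y\setminus R$. It stabilises $P$ and maps $X$ onto $Y$.
\end{proof}

Theorem~\ref{table1} now follows from Theorem~\ref{LT}, Lemma~\ref{small}, and Propositions~\ref{count} and~\ref{witt}.

\section{Proof of Theorems~\ref{main} and~\ref{levels}}\label{s7}

\begin{proof}[Proof of Theorem~$\ref{levels}$]
By Theorems~\ref{three} and~\ref{four}, every non-trivial $k$-set-homogeneous $k$-graph appears in one of the two tables, up to complement. Theorems~\ref{table2} and~\ref{table1} determine the values of $t$ for which each entry is $t$-set-homogeneous. All levels in Table~\ref{t2} are at most $5$, and level $5$ occurs for both $k=3$ and $k=4$. This gives the last assertion.
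\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
The first assertion follows from Theorem~\ref{levels}. In view of Theorem~\ref{LT} and Lemma~\ref{small}, it remains to show that the ten entries of Table~\ref{t1} with $k\geqslant4$, other than $\AG(3,2)$ and $\AG(4,2)$, are not homogeneous.

The group $G$ of a non-trivial homogeneous $k$-graph has two orbits on ordered $k$-tuples of distinct vertices, so
\[
n(n-1)\cdots(n-k+1)\leqslant2|G|.
\]
This fails for $\mathcal H(7)$, $S(3,4,10)$, $\mathcal H(11)$, $S(3,5,17)$, $S(4,5,11)$ and $S(5,6,12)$.

In a homogeneous hypergraph, the stabiliser of a complete or null subset induces the full symmetric group on it. A block of the design defining $\mathcal D_{12}$ is a complete $6$-set, but its stabiliser has order $7920/22=360$.

Finally, the stabiliser of an octad in $\M_{24}$ induces only even permutations on it. This rules out $S(5,8,24)$ and $S(4,7,23)$, whose blocks are complete. For $S(3,6,22)$, use the notation of Proposition~\ref{witt}, and take an octad $O$ with $|O\cap P|=1$. The $7$-set $O\setminus P$ is null, since two distinct octads share at most four points. Its stabiliser fixes $O$ and the point of $O\cap P$, and so induces only even permutations on it.
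\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM} A. Assari, N. Hosseinzadeh and D. Macpherson, Set-homogeneous hypergraphs, \emph{J. London Math. Soc.} (2) 108 (2023); arXiv:2202.09613.

\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{Cameron} P. J. Cameron, \emph{Permutation Groups}, Cambridge University Press, 1999.

\bibitem{CM} P. J. Cameron and H. D. Macpherson, Rank three permutation groups with rank three subconstituents, \emph{J. Combin. Theory Ser. B} 39 (1985), 1--16.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{Dev1} A. Devillers, $d$-homogeneous and $d$-ultrahomogeneous linear spaces, \emph{J. Combin. Des.} 8 (2000), 321--329.

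\bibitem{Dev2} A. Devillers, Homogeneous and ultrahomogeneous Steiner systems, \emph{J. Combin. Des.} 11 (2003), 153--161.

\bibitem{DD} A. Devillers and J. Doyen, Homogeneous and ultrahomogeneous linear spaces, \emph{J. Combin. Theory Ser. A} 84 (1998), 236--241.

\bibitem{Enomoto} H. Enomoto, Combinatorially homogeneous graphs, \emph{J. Combin. Theory Ser. B} 30 (1981), 215--223.

\bibitem{Gardiner} A. Gardiner, Homogeneous graphs, \emph{J. Combin. Theory Ser. B} 20 (1976), 94--102.

\bibitem{GMPR} R. Gray, D. Macpherson, C. E. Praeger and G. F. Royle, Set-homogeneous directed graphs, \emph{J. Combin. Theory Ser. B} 102 (2012), 474--520.

\bibitem{Kahn} J. Kahn, On the uniqueness of matroid representations over $\mathrm{GF}(4)$, \emph{Bull. London Math. Soc.} 20 (1988), 5--10.

\bibitem{Kantor} W. M. Kantor, $k$-homogeneous groups, \emph{Math. Z.} 124 (1972), 261--265.

\bibitem{LT} A. H. Lachlan and A. Tripp, Finite homogeneous $3$-graphs, \emph{Math. Logic Quart.} 41 (1995), 287--306.

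\bibitem{LYZ} C. H. Li, F.-G. Yin and J.-X. Zhou, The finite $k$-set homogeneous graphs, arXiv:2602.19882 (2026).

\bibitem{Liebeck} M. W. Liebeck, The affine permutation groups of rank three, \emph{Proc. London Math. Soc.} (3) 54 (1987), 477--516.

\bibitem{LW} D. Livingstone and A. Wagner, Transitivity of finite permutation groups on unordered sets, \emph{Math. Z.} 90 (1965), 393--403.

\bibitem{Lovasz} L. Lov\'asz, A note on the line reconstruction problem, \emph{J. Combin. Theory Ser. B} 13 (1972), 309--310.

\bibitem{ONan} M. E. O'Nan, Automorphisms of unitary block designs, \emph{J. Algebra} 20 (1972), 495--511.

\bibitem{Ronse} C. Ronse, On homogeneous graphs, \emph{J. London Math. Soc.} (2) 17 (1978), 375--379.

\bibitem{Suzuki} M. Suzuki, On a class of doubly transitive groups, \emph{Ann. of Math.} (2) 75 (1962), 105--145.

\bibitem{Taylor} D. E. Taylor, Two-graphs and doubly transitive groups, \emph{J. Combin. Theory Ser. A} 61 (1992), 113--122.

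\bibitem{Witt} E. Witt, \"Uber Steinersche Systeme, \emph{Abh. Math. Sem. Univ. Hamburg} 12 (1938), 265--275.

\end{thebibliography}

\end{document}
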